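\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eab}{\mathcal{E}^{\mathrm{ab}}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Nonnegativity in the commutative Fomin--Kirillov algebra]{Invariant forms on flag varieties and nonnegativity in the commutative Fomin--Kirillov algebra}
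\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Fomin and A.~N.~Kirillov conjectured that a Schubert polynomial, evaluated at the Dunkl elements of their quadratic algebra, is a nonnegative combination of words in the positive generators. S.~J.~Lee recently found a counterexample. We prove that the conjecture, with rational coefficients, holds for all permutations in the largest commutative quotient of the algebra, and we prove its analogue for every root system. The proof expresses the coefficients as integrals of semipositive invariant forms over Schubert varieties. For Schur polynomials we obtain nonnegative integer coefficients, given by sums of characters of symmetric groups. As an application, we show that in simply laced types S.~Kumar's positivity conjecture for Chern--Schwartz--MacPherson classes of Richardson cells holds on average in the lowest degree, for every Schubert class.
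\end{abstract}

\maketitle

\section{Introduction}

\subsection{The nonnegativity conjecture}
The \emph{Fomin--Kirillov algebra} $\E_n$ \cite{FK} is the associative $\Q$-algebra with generators $x_{ij}=-x_{ji}$, for distinct $i,j\in[n]$, and relations
\begin{equation}\label{eq:FK}
x_{ij}^2=0,\qquad x_{ij}x_{kl}=x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0,
\end{equation}
where $i,j,k,l$ are distinct. A generator $x_{ij}$ is \emph{positive} if $i<j$. The \emph{Dunkl elements} $\theta_i=\sum_{j\neq i}x_{ij}$ commute, and they generate a copy of the cohomology ring of the variety of complete flags in $\C^n$. The Schubert class of $w\in S_n$ corresponds to $\Sch_w(\theta)=\Sch_w(\theta_1,\dots,\theta_n)$, where $\Sch_w$ is the Schubert polynomial.

Fomin and Kirillov conjectured that $\Sch_w(\theta)$ is always a nonnegative integer combination of words in the positive generators \cite[Conjecture 8.1]{FK}. Postnikov \cite{Postnikov} proved this for elementary and complete symmetric polynomials. M\'esz\'aros, Panova and Postnikov \cite{MPP} treated Schur polynomials of some further shapes, including hooks and hooks with one extra box. However, Lee \cite{Lee26} has shown that for $n\geq 8$ the element $s_{(4,4)}(\theta_1,\theta_2,\theta_3)$ has no such expression, even with real coefficients.

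One would like to know how much of the conjecture survives for arbitrary $w$. We consider the quotient $\Eab_n$ of $\E_n$ by the ideal generated by all commutators. It is the Artinian Orlik--Terao algebra of the complete graph, see \cite{FK,Liu,OT}, and it is spanned by the monomials
\[
x_F=\prod_{\{i<j\}\in F}x_{ij},
\]
where $F$ is a forest on $[n]$. Lee's obstruction lives in the degree $8$ part of $\E_8$, which maps to zero in $\Eab_8$. It therefore leaves open the following consequence of the conjecture.

\begin{question}\label{question}
Is the image of $\Sch_w(\theta)$ in $\Eab_n$ a nonnegative combination of the monomials $x_F$, for every $w\in S_n$?
\end{question}

The Dunkl elements involve the positive generators with both signs, and the relations are needed to remove the negative terms already for $n=3$, see Example~\ref{ex:n3}. To our knowledge, the only cases of Question~\ref{question} known so far were those inherited from $\E_n$. Our first result settles all of them.

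\begin{theorem}\label{thm:main-intro}
For every $n$ and every $w\in S_n$, the image of $\Sch_w(\theta)$ in $\Eab_n$ is a linear combination of the monomials $x_F$ with nonnegative rational coefficients.
\end{theorem}

The algebra $\Eab_n$ vanishes in degrees at least $n$, so the theorem has content only for $\ell(w)<n$. Each fixed Schubert polynomial has a nonzero image once $n$ is large, see Example~\ref{ex:nonzero}.

\subsection{Root systems and invariant forms}
Theorem~\ref{thm:main-intro} is the type $A$ case of a formula that holds for any simple group $G$. Let $\Phi^+$ be the set of positive roots and let $X=G/B$ be the flag variety. We define $\A_\Phi$ to be the commutative $\Q$-algebra with generators $x_\alpha$, $\alpha\in\Phi^+$, and relations
\begin{align}
x_{\alpha_1}\cdots x_{\alpha_k}&=0 &&\text{if the list $\alpha_1,\dots,\alpha_k$ is linearly dependent,}\label{eq:R1}\\
x_\alpha x_\beta&=x_\alpha x_{\alpha+\beta}+x_\beta x_{\alpha+\beta} &&\text{if $\alpha,\beta,\alpha+\beta\in\Phi^+$.}\label{eq:R2}
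\end{align}
In particular $x_\alpha^2=0$. The Dunkl element of a weight $\lambda$ is $\theta_\lambda=\sum_{\alpha\in\Phi^+}(\lambda,\alpha)x_\alpha$. For $G=\SL_n$ we recover $\Eab_n$ and its Dunkl elements.

Each positive root $\alpha$ also determines a semipositive $(1,1)$-form $\phi_\alpha$ on $X$, invariant under a maximal compact subgroup of $G$. For $I\subseteq\Phi^+$ we write $x_I$ and $\phi_I$ for the products over $\alpha\in I$.

\begin{theorem}\label{thm:roots-intro}
There is a unique ring homomorphism $\Psi\colon H^*(X,\Q)\to\A_\Phi$ that sends the Chern class $c_1(L_\lambda)$ to $\theta_\lambda$ for every weight $\lambda$. Moreover, for every irreducible closed subvariety $Z\subseteq X$ of codimension $k$, the following hold.
\begin{enumerate}
\item In $\A_\Phi\otimes\C$ we have
\[
\Psi([Z])=\sum_I m_Z(I)\,x_I,\qquad m_Z(I)=\frac{\int_Z\phi_{\Phi^+\setminus I}}{\int_X\phi_{\Phi^+}}\geq 0,
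\]
where $I$ runs over the linearly independent $k$-element subsets of $\Phi^+$.
\item The element $\Psi([Z])$ is a nonnegative rational combination of the monomials $x_I$.
\end{enumerate}
\end{theorem}

The tools in the proof are classical. Invariant forms compute the cohomology of $X$ \cite{CE}, and their use in Schubert calculus goes back to Kostant \cite{Kostant}; see also \cite{Tamvakis} and the recent preprint \cite{Nonneg}. Postnikov, B.~Shapiro and M.~Shapiro \cite{PSS} studied the algebra generated by the curvature forms $\sum_\alpha(\lambda,\alpha)\phi_\alpha$ and related it to independent sets of roots.

What we add is a link between exterior differentiation and the Fomin--Kirillov relations. After discarding the invariant forms whose roots are linearly dependent, every exact form becomes a combination of multiples of the relations \eqref{eq:R2}. Hence $\Psi([Z])$ can be read off from \emph{any} invariant representative of $[Z]$, and we are free to choose a positive one.

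\subsection{Schur polynomials}
For Grassmannian permutations we find integer coefficients in closed form. Fix $1\leq k<n$. We call a forest on $[n]$ \emph{$k$-bipartite} if each of its edges joins a vertex $a\leq k$ to a vertex $j>k$. For such a forest $F$, let $R_F$ be the group of permutations of its edges that preserve the smaller endpoint of each edge. Let $C_F$ be the group of those that preserve the larger endpoint. If $F$ has $d$ edges, $\nu$ is a partition of $d$, and $\chi^\nu$ is the corresponding irreducible character of $S_d$, we set
\[
a_\nu(F)=\sum_{\sigma\in R_F}\sum_{\tau\in C_F}\sgn(\tau)\,\chi^\nu(\sigma\tau).
\]

\begin{theorem}\label{thm:schur-intro}
The numbers $a_\nu(F)$ are nonnegative integers, and in $\Eab_n$ we have
\[
s_\nu(\theta_1,\dots,\theta_k)=\sum_F a_\nu(F)\,x_F,
\]
where $F$ runs over the $k$-bipartite forests on $[n]$ with $d$ edges.
\end{theorem}

This covers every shape, including the shape $(4,4)$ of Lee's counterexample.

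\subsection{Chern classes of Richardson cells}
Let $W$ be the Weyl group. For $u,v\in W$, let $R^\circ_{u,v}\subseteq X$ be the intersection of the Schubert cell of $v$ with the opposite Schubert cell of $u$. Expand its Chern--Schwartz--MacPherson class in the Schubert basis:
\[
\csm(R^\circ_{u,v})=\sum_{w\in W}c^w_{u,v}\,[X_w].
\]
Kumar conjectured that all $c^w_{u,v}$ are nonnegative \cite[Conjecture B]{Kumar}. When $\ell(w)=\ell(v)-\ell(u)$, these numbers are the Schubert structure constants. The analogous statement for Schubert cells was proved in \cite{AMSS}, and a consequence of the conjecture about Euler characteristics of triple intersections was proved in \cite{SSW}. In type $A$, Fan, Guo and Xiong \cite{FGX} settled the case of hook shapes and proved a weaker, monomial form of positivity.

Lee \cite{Lee16} related $\E_n$ to these classes, and through this relation the Fomin--Kirillov conjecture would have implied Kumar's conjecture for $\SL_n$. We show that Theorem~\ref{thm:roots-intro} still gives an averaged form of it, with no restriction on the Schubert class.

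Let $V$ be the real span of the roots. The coefficient $c^w_{u,v}$ vanishes if $\ell(w)$ is less than the rank of $1-v^{-1}u$ on $V$, and our result concerns the lowest degree that this allows. For a regular vector $\mu\in V$, let $[\mu]\in W$ be the element that moves $\mu$ into the dominant chamber. Fix a subspace $U\subseteq V$ spanned by roots and a generic pair $(p,q)\in U\times U^\perp$. For each $\zeta\in W$ with $(1-\zeta)V=U$, there is a unique $\mu_\zeta\in q+U$ such that
\[
\mu_\zeta-\zeta\mu_\zeta=p.
\]
We set $u_\zeta=[\mu_\zeta]$ and $v_\zeta=[\zeta\mu_\zeta]$, and we call the family of pairs $(u_\zeta,v_\zeta)$ the \emph{packet} of $(U,p,q)$. Every pair $(u,v)$ belongs to some packet. For $G=\SL_n$ and $U=V$, a packet has one member for each cyclic order on $[n]$.

\begin{theorem}\label{thm:kumar-intro}
Assume that $G$ is simply laced. For every packet and every $w\in W$ with $\ell(w)=\dim U$, we have
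\[
\sum_\zeta c^w_{u_\zeta,v_\zeta}=\sum_I m_{X^w}(I)\geq 0.
\]
Here $X^w$ is the opposite Schubert variety, and $I$ runs over the bases of $U$ that consist of positive roots and in which all coordinates of $p$ are positive.
\end{theorem}

We do not prove Kumar's conjecture itself, since Theorem~\ref{thm:kumar-intro} does not separate the members of a packet. We also do not know whether the coefficients in Theorem~\ref{thm:main-intro} can be taken to be integers for all $w$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions and states the known results that we use. In Section~\ref{sec:forests} we construct $\Psi$ on the level of differential forms. Section~\ref{sec:positivity} proves Theorems~\ref{thm:main-intro} and~\ref{thm:roots-intro}. Theorems~\ref{thm:schur-intro} and~\ref{thm:kumar-intro} are proved in Sections~\ref{sec:schur} and~\ref{sec:richardson}, and Section~\ref{sec:examples} contains examples.

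\section{Preliminaries}\label{sec:prelim}

\subsection{Flag varieties}
Let $G$ be a simply connected simple group over $\C$, with Lie algebra $\mathfrak g$. Fix opposite Borel subgroups $B$ and $B^-$, and let $\mathfrak h$ be the Lie algebra of $B\cap B^-$. The positive roots are the roots of $B$, and $N=|\Phi^+|=\dim X$. Let $\kappa$ be the positive multiple of the Killing form for which long roots satisfy $(\alpha,\alpha)=2$.

We write $X_w^\circ=BwB/B$ and $X^{w,\circ}=B^-wB/B$, and we denote their closures by $X_w$ and $X^w$. The classes $[X^w]\in H^{2\ell(w)}(X,\Q)$ form the basis dual to the homology classes $[X_w]$. For a weight $\lambda$, let $L_\lambda=G\times^B\C_{-\lambda}$. By Borel's theorem, the classes $c_1(L_\lambda)$ generate the ring $H^*(X,\Q)$.

For $G=\SL_n$, the positive roots are $\epsilon_i-\epsilon_j$ with $i<j$, and
\begin{equation}\label{eq:schubert}
[X^w]=\Sch_w\bigl(c_1(L_{\epsilon_1}),\dots,c_1(L_{\epsilon_n})\bigr).
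\end{equation}

\subsection{The algebra $\A_\Phi$}
Set $x_{-\alpha}=-x_\alpha$. Up to order and an overall sign, three roots with sum zero have the form $\alpha,\beta,-\alpha-\beta$ with $\alpha,\beta\in\Phi^+$. So the relations \eqref{eq:R2} are equivalent to
\begin{equation}\label{eq:cyclic}
x_ax_b+x_bx_c+x_cx_a=0\qquad\text{for all roots $a,b,c$ with $a+b+c=0$.}
\end{equation}
The next lemma is well known, cf.\ \cite{Liu}.

\begin{lemma}\label{lem:typeA}
For $G=\SL_n$, the assignment $x_{ij}\mapsto x_{\epsilon_i-\epsilon_j}$ is an isomorphism $\Eab_n\to\A_\Phi$, and it sends $\theta_i$ to $\theta_{\epsilon_i}$.
\end{lemma}

\begin{proof}
Compare \eqref{eq:FK} with \eqref{eq:cyclic}. A set of positive roots is linearly dependent exactly when the corresponding graph contains a cycle. Thus we only have to show that $x_{i_1i_2}x_{i_2i_3}\cdots x_{i_mi_1}$ vanishes in $\Eab_n$ for distinct $i_1,\dots,i_m$. For $m=2$ this is a square, up to sign. For $m\geq3$ we have
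\[
x_{i_1i_2}x_{i_2i_3}=x_{i_1i_3}(x_{i_1i_2}+x_{i_2i_3}),
\]
so the monomial is a multiple of the monomial of a shorter cycle. The claim about Dunkl elements follows from the definitions.
\end{proof}

\subsection{Invariant forms}\label{sec:forms}
Choose root vectors $E_\alpha$ with $\kappa(E_\alpha,E_{-\alpha})=1$ such that $\ii\mathfrak h_{\mathbb R}$ and the vectors $E_\alpha-E_{-\alpha}$, $\ii(E_\alpha+E_{-\alpha})$ span the Lie algebra of a maximal compact subgroup $K$; see \cite[Chapter III]{Helgason}. Then $X=K/T$ with $T=K\cap B$. If $\alpha+\beta$ is a root, write $[E_\alpha,E_\beta]=N_{\alpha,\beta}E_{\alpha+\beta}$. When three roots satisfy $a+b+c=0$, the invariance of $\kappa$ gives
\begin{equation}\label{eq:N}
N_{a,b}=N_{b,c}=N_{c,a}=\kappa([E_a,E_b],E_c).
\end{equation}

Let $\xi_\alpha\in\mathfrak g^*$ take the value $1$ on $E_\alpha$ and vanish on $\mathfrak h$ and on the other root vectors. Extend each $\lambda\in\mathfrak h^*$ by zero on the root vectors. We view all of these as left invariant complex $1$-forms on $K$. Then $\overline{\xi_\alpha}=-\xi_{-\alpha}$, and the Maurer--Cartan equations read
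\begin{equation}\label{eq:MC}
d\lambda=-\sum_{\alpha\in\Phi^+}(\lambda,\alpha)\,\xi_\alpha\wedge\xi_{-\alpha},\qquad
d\xi_\gamma=-\gamma\wedge\xi_\gamma-\sum_{\alpha+\beta=\gamma}N_{\alpha,\beta}\,\xi_\alpha\wedge\xi_\beta.
\end{equation}
The last sum runs over unordered pairs of roots.

For $S\subseteq\Phi$, let $\xi_S$ be the product of the $\xi_\alpha$, $\alpha\in S$, in some fixed order. We call $S$ \emph{balanced} if its elements add up to zero. Let $\Omega$ be the algebra of $K$-invariant complex forms on $X$. Pullback to $K$ identifies $\Omega$ with the span of the $\xi_S$ with $S$ balanced. By \cite{CE}, the inclusion of $\Omega$ in the de Rham complex induces a ring isomorphism
\begin{equation}\label{eq:CE}
H^*(\Omega,d)\cong H^*(X,\C).
\end{equation}
When we differentiate $\xi_S$ for a balanced $S$, the terms $-\gamma\wedge\xi_\gamma$ of \eqref{eq:MC} contribute $-(\sum_{\gamma\in S}\gamma)\wedge\xi_S=0$. We may therefore ignore them.

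For a root $\alpha$, define
\[
\phi_\alpha=\frac{\ii}{2\pi}\,\xi_\alpha\wedge\xi_{-\alpha}=\frac{\ii}{2\pi}\,\xi_{-\alpha}\wedge\overline{\xi_{-\alpha}}\in\Omega^2,
\]
so that $\phi_{-\alpha}=-\phi_\alpha$. The forms $\xi_{-\alpha}$ with $\alpha\in\Phi^+$ are a basis of the $(1,0)$-forms at the base point of $X$. Hence, for $I\subseteq\Phi^+$, the form $\phi_I$ restricts to a nonnegative multiple of the volume form on every complex tangent subspace of dimension $|I|$. In addition, $\int_X\phi_{\Phi^+}>0$.

Finally, $-\lambda$ is a connection form for $L_\lambda$. By the first equation in \eqref{eq:MC},
\begin{equation}\label{eq:chern}
c_1(L_\lambda)\quad\text{is represented by}\quad\sum_{\alpha\in\Phi^+}(\lambda,\alpha)\,\phi_\alpha.
\end{equation}

\subsection{Chern--Schwartz--MacPherson classes}\label{sec:csm}
The following facts are used only in Section~\ref{sec:richardson}. The first is the Chevalley formula \cite{AMSS,Su}:
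\begin{equation}\label{eq:chevalley}
c_1(L_\lambda)\cap\csm(X_v^\circ)=\sum_{\substack{\gamma\in\Phi^+\\ \ell(vs_\gamma)<\ell(v)}}\langle\lambda,\gamma^\vee\rangle\,\csm(X^\circ_{vs_\gamma}).
\end{equation}
Next, let $s^u=\csm(X^{u,\circ})/c(TX)$, viewed as a cohomology class. Sch\"urmann's transversality theorem \cite[Theorem 1.2]{Schurmann}, applied as in \cite{Kumar}, and the duality theorem of \cite{AMSS} give
\begin{equation}\label{eq:duality}
\csm(R^\circ_{u,v})=s^u\cap\csm(X_v^\circ),\qquad \int_X s^u\cap\csm(X_v^\circ)=\delta_{u,v}.
\end{equation}

A \emph{path of length $h$ from $u$ to $v$} is a sequence $(\gamma_1,\dots,\gamma_h)$ of positive roots such that the elements $z_i=us_{\gamma_1}\cdots s_{\gamma_i}$, $0\leq i\leq h$, have strictly increasing lengths and $z_h=v$. Applying \eqref{eq:chevalley} $h$ times and then \eqref{eq:duality}, we obtain
\begin{equation}\label{eq:paths}
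\int_X c_1(L_{\lambda_1})\cdots c_1(L_{\lambda_h})\cap\csm(R^\circ_{u,v})=\sum\ \prod_{i=1}^h\langle\lambda_i,\gamma_i^\vee\rangle,
\end{equation}
where the sum runs over the paths of length $h$ from $u$ to $v$.

\section{From invariant forms to forests}\label{sec:forests}

In this section we define a homomorphism from $\Omega$ to $\A_\Phi\otimes\C$ and show that it vanishes on exact forms.

\begin{definition}
A subset $S\subseteq\Phi$ is \emph{dependent} if $(S\cup-S)\cap\Phi^+$ is linearly dependent. We let $\J\subseteq\Omega$ be the span of the $\xi_S$ with $S$ balanced and dependent.
\end{definition}

A set that contains a dependent set is dependent, so $\J$ is an ideal of $\Omega$. It is not stable under $d$.

\begin{lemma}\label{lem:quotient}
If $S$ is balanced and not dependent, then $S=-S$. Consequently, there is an algebra homomorphism
\[
\widetilde\Psi\colon\Omega\to\A_\Phi\otimes\C
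\]
that vanishes on $\J$ and sends $\phi_\alpha$ to $x_\alpha$ for every root $\alpha$.
\end{lemma}

\begin{proof}
In the sum of the elements of $S$, cancel all pairs $\alpha,-\alpha$. If any root remains, we get a nontrivial linear relation among the elements of $(S\cup-S)\cap\Phi^+$. This proves the first claim.

It follows that the $\phi_I$, with $I\subseteq\Phi^+$ linearly independent, form a basis of $\Omega/\J$. The forms $\phi_\alpha$ commute and square to zero, and $\phi_I\in\J$ when $I$ is linearly dependent. So $\Omega/\J$ is the commutative algebra generated by the $\phi_\alpha$, $\alpha\in\Phi^+$, subject only to the relations \eqref{eq:R1}. The algebra $\A_\Phi\otimes\C$ is a quotient of it.
\end{proof}

\begin{proposition}\label{prop:exact}
We have $\widetilde\Psi\circ d=0$.
\end{proposition}

\begin{proof}
We first treat $\eta=\xi_a\wedge\xi_b\wedge\xi_c$, where $a,b,c$ are roots with $a+b+c=0$. We have
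\[
d\eta=d\xi_a\wedge\xi_b\wedge\xi_c+d\xi_b\wedge\xi_c\wedge\xi_a+d\xi_c\wedge\xi_a\wedge\xi_b.
\]
By \eqref{eq:MC}, the first summand contributes the terms $-N_{\alpha,\beta}\,\xi_\alpha\wedge\xi_\beta\wedge\xi_b\wedge\xi_c$ with $\alpha+\beta=a$. By Lemma~\ref{lem:quotient}, such a term lies in $\J$ unless $\{\alpha,\beta,b,c\}$ is stable under negation. Since $b\neq-c$, this forces $\{\alpha,\beta\}=\{-b,-c\}$. The corresponding term is
\[
-N_{-b,-c}\,\xi_{-b}\wedge\xi_{-c}\wedge\xi_b\wedge\xi_c
=N_{-b,-c}\,\xi_b\wedge\xi_{-b}\wedge\xi_c\wedge\xi_{-c}
=-4\pi^2N_{-b,-c}\,\phi_b\wedge\phi_c.
\]
The other two summands are obtained by permuting $a,b,c$ cyclically. The three structure constants agree, by \eqref{eq:N} applied to $-a,-b,-c$. Hence
\[
\widetilde\Psi(d\eta)=-4\pi^2N_{-b,-c}\,(x_bx_c+x_cx_a+x_ax_b),
\]
and this is zero by \eqref{eq:cyclic}.

Now let $S$ be any balanced set. By \eqref{eq:MC}, the form $d\xi_S$ is a linear combination of monomials $\xi_{S'}$ with
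\[
S'=(S\setminus\{\gamma\})\sqcup\{\alpha,\beta\},\qquad \gamma\in S,\quad \alpha+\beta=\gamma.
\]
If all these sets $S'$ are dependent, then $d\xi_S\in\J$ and we are done. Otherwise, one of them satisfies $S'=-S'$. Since $\alpha\neq\pm\beta$, we can write $S'=\{\pm\alpha,\pm\beta\}\sqcup I\sqcup-I$ with $I\subseteq\Phi^+$. Then
\[
S=\{\gamma,-\alpha,-\beta\}\sqcup I\sqcup-I,
\]
so $\xi_S$ is a scalar multiple of $\eta\wedge\phi_I$, where $\eta=\xi_\gamma\wedge\xi_{-\alpha}\wedge\xi_{-\beta}$. We have $\widetilde\Psi(\eta)=0$ because $\eta\in\J$, and $\widetilde\Psi(d\eta)=0$ by the first part of the proof. The Leibniz rule gives
\[
\widetilde\Psi\bigl(d(\eta\wedge\phi_I)\bigr)=\widetilde\Psi(d\eta)\,\widetilde\Psi(\phi_I)-\widetilde\Psi(\eta)\,\widetilde\Psi(d\phi_I)=0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:Psi}
There is a unique ring homomorphism $\Psi\colon H^*(X,\Q)\to\A_\Phi$ with $\Psi(c_1(L_\lambda))=\theta_\lambda$ for all weights $\lambda$. If a closed form $\omega\in\Omega$ represents a class $f\in H^*(X,\Q)$, then $\Psi(f)=\widetilde\Psi(\omega)$.
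\end{corollary}

\begin{proof}
By \eqref{eq:CE} and Proposition~\ref{prop:exact}, the map $\widetilde\Psi$ induces a ring homomorphism $H^*(X,\C)\to\A_\Phi\otimes\C$. It sends $c_1(L_\lambda)$ to $\theta_\lambda$ by \eqref{eq:chern}. These Chern classes generate $H^*(X,\Q)$, and the numbers $(\lambda,\alpha)$ are rational. So the homomorphism maps $H^*(X,\Q)$ into $\A_\Phi$, and it is unique.
\end{proof}

\section{Positive representatives and nonnegativity}\label{sec:positivity}

It remains to choose a good representative of the class of a subvariety. We use the classical one, the average over $K$ of the current of integration. Since $\Omega$ is finite dimensional, it can be constructed by linear algebra.

\begin{lemma}\label{lem:average}
Let $Z\subseteq X$ be an irreducible closed subvariety of codimension $k$. There is a unique form $\omega_Z\in\Omega^{2k}$ such that
\begin{equation}\label{eq:average}
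\int_X\omega_Z\wedge\vartheta=\int_Z\vartheta\qquad\text{for all }\vartheta\in\Omega^{2N-2k}.
\end{equation}
This form is closed and represents $[Z]$.
\end{lemma}

\begin{proof}
The complement in $\Phi$ of a balanced set is balanced. If $S,S'$ are balanced and $|S|+|S'|=2N$, then $\int_X\xi_S\wedge\xi_{S'}$ is nonzero exactly when $S'=\Phi\setminus S$. So the pairing between $\Omega^j$ and $\Omega^{2N-j}$ is perfect for every $j$. This gives the existence and uniqueness of $\omega_Z$.

Stokes' theorem holds on the possibly singular variety $Z$, see \cite[Chapter 0, Section 2]{GH}. Thus, for $\vartheta\in\Omega^{2N-2k-1}$,
\[
\int_Xd\omega_Z\wedge\vartheta=-\int_X\omega_Z\wedge d\vartheta=-\int_Zd\vartheta=0.
\]
Since the pairing is perfect, $d\omega_Z=0$. Every cohomology class has a representative in $\Omega$ by \eqref{eq:CE}. Hence \eqref{eq:average} says that the class of $\omega_Z$ is Poincar\'e dual to $Z$.
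\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots-intro}]
The homomorphism $\Psi$ is given by Corollary~\ref{cor:Psi}. Write
\[
\omega_Z=\sum_{I\subseteq\Phi^+,\ |I|=k}b_I\,\phi_I+\omega',
\]
where $\omega'$ is a combination of monomials $\xi_S$ with $S\neq-S$. Apply \eqref{eq:average} to $\vartheta=\phi_{\Phi^+\setminus I}$. The only term of $\omega_Z$ whose product with $\vartheta$ can be nonzero is $b_I\phi_I$, so
\[
b_I\int_X\phi_{\Phi^+}=\int_Z\phi_{\Phi^+\setminus I}.
\]
Thus $b_I=m_Z(I)$. This number is nonnegative, since $\phi_{\Phi^+\setminus I}$ is nonnegative on the tangent space at each smooth point of $Z$.

By Lemma~\ref{lem:quotient}, we have $\omega'\in\J$. Corollary~\ref{cor:Psi} and Lemma~\ref{lem:average} now give
\[
\Psi([Z])=\widetilde\Psi(\omega_Z)=\sum_Im_Z(I)\,x_I,
\]
and the terms with $I$ linearly dependent vanish. This proves (1).

For (2), note that $\Psi([Z])$ and the $x_I$ all lie in the rational vector space $\A_\Phi$. So the condition $\sum_Ib_Ix_I=\Psi([Z])$ is a finite system of linear equations in the $b_I$ with rational coefficients. Its nonnegative solutions form a rational polyhedron, which is nonempty by (1). A nonempty rational polyhedron contains a rational point.
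\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-intro}]
We may assume $n\geq 2$. By \eqref{eq:schubert} and Lemma~\ref{lem:typeA}, the image of $\Sch_w(\theta)$ in $\Eab_n$ is $\Psi([X^w])$. Apply Theorem~\ref{thm:roots-intro}(2) to $Z=X^w$.
\end{proof}

\section{Schur polynomials and characters}\label{sec:schur}

For a Schur polynomial we use a different representative, provided by Chern--Weil theory. The expansion of Schur forms in terms of characters is due to Griffiths \cite{Griffiths}.

Let $G=\SL_n$ and $K=\mathrm{SU}(n)$. Then $\kappa$ is the trace form, and we take the matrix units as root vectors. For $a\neq b$, the form $\xi_{\epsilon_a-\epsilon_b}$ is the entry $\xi_{ab}$ of the Maurer--Cartan matrix $\xi=g^{-1}dg$. This matrix satisfies $d\xi=-\xi\wedge\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:schur-intro}]
Let $\mathcal S$ be the tautological subbundle of rank $k$ on $X$. Its dual has Chern roots $c_1(L_{\epsilon_1}),\dots,c_1(L_{\epsilon_k})$. The first $k$ columns of $g\in K$ give a frame for the pullback of $\mathcal S$ to $K$. In this frame, the invariant connection obtained by orthogonal projection has matrix $(\xi_{ab})_{a,b\leq k}$. Its curvature has entries
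\[
d\xi_{ab}+\sum_{c\leq k}\xi_{ac}\wedge\xi_{cb}=-\sum_{j>k}\xi_{aj}\wedge\xi_{jb}.
\]
Let $\Theta$ be the $k\times k$ matrix with entries $\Theta_{ab}=\frac{\ii}{2\pi}\sum_{j>k}\xi_{aj}\wedge\xi_{jb}$, and regard $s_\nu$ as an invariant polynomial on $k\times k$ matrices. Then $s_\nu(\Theta)$ is a closed form in $\Omega$, and it represents the Schur polynomial $s_\nu$ in the Chern roots of $\mathcal S^*$. By Corollary~\ref{cor:Psi},
\[
s_\nu(\theta_1,\dots,\theta_k)=\widetilde\Psi\bigl(s_\nu(\Theta)\bigr).
\]
The entries of $\Theta$ commute. So Frobenius' expansion of $s_\nu$ in power sums gives
\begin{equation}\label{eq:frobenius}
s_\nu(\Theta)=\frac1{d!}\sum_{\varpi\in S_d}\chi^\nu(\varpi)\sum_{\substack{a_1,\dots,a_d\leq k\\ j_1,\dots,j_d>k}}\ \prod_{m=1}^d\frac{\ii}{2\pi}\,\xi_{a_mj_m}\wedge\xi_{j_ma_{\varpi(m)}}.
\end{equation}

By Lemma~\ref{lem:quotient}, a product in \eqref{eq:frobenius} is nonzero modulo $\J$ exactly when the following two conditions hold.
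\begin{enumerate}
\item The pairs $e_m=(a_m,j_m)$ are the $d$ distinct edges of a forest $F$.
\item There is a permutation $\tau\in S_d$, necessarily unique, with $(a_{\varpi(m)},j_m)=e_{\tau(m)}$ for all $m$.
\end{enumerate}
Fix $F$ and a numbering $e_1,\dots,e_d$ of its edges, and use it to view $R_F$ and $C_F$ as subgroups of $S_d$. Condition (2) says that $j_{\tau(m)}=j_m$ and $a_{\varpi(m)}=a_{\tau(m)}$ for all $m$. Equivalently, $\tau\in C_F$ and $\sigma=\varpi\tau^{-1}\in R_F$.

In this case the product equals $\sgn(\tau)\phi_F$, because it is obtained from $\phi_F$ by permuting the $1$-forms $\xi_{j_ma_m}$ according to $\tau$. So each numbering contributes $\frac1{d!}a_\nu(F)\phi_F$. There are $d!$ numberings, and we conclude that
\begin{equation}\label{eq:schur-forms}
s_\nu(\Theta)\equiv\sum_Fa_\nu(F)\,\phi_F\pmod\J.
\end{equation}
Applying $\widetilde\Psi$ proves the formula.

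The number $a_\nu(F)$ is an integer because the characters of $S_d$ take integer values. To see that it is nonnegative, consider the operators
\[
P=\frac1{|R_F|}\sum_{\sigma\in R_F}\sigma,\qquad Q=\frac1{|C_F|}\sum_{\tau\in C_F}\sgn(\tau)\,\tau
\]
on the unitary representation with character $\chi^\nu$. Both are orthogonal projections. Therefore
\[
a_\nu(F)=|R_F|\,|C_F|\,\tr(PQ)=|R_F|\,|C_F|\,\tr\bigl((QP)^*(QP)\bigr)\geq0.\qedhere
\]
\end{proof}

\section{Applications to Richardson cells}\label{sec:richardson}

In this section $G$ is simply laced, so $\langle\lambda,\gamma^\vee\rangle=(\lambda,\gamma)$ for every root $\gamma$. We fix a subspace $U\subseteq V$ spanned by roots, and we set
\[
h=\dim U,\qquad W(U)=\{\zeta\in W\mid(1-\zeta)V=U\}.
\]

\subsection{Packets}
An element $\zeta\in W(U)$ is an orthogonal transformation with fixed space $U^\perp$, so $1-\zeta$ is invertible on $U$. Hence $\mu_\zeta$ is well defined, and $(p,q)\mapsto\mu_\zeta$ is a linear isomorphism $U\times U^\perp\to V$.

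\begin{definition}
The pair $(p,q)$ is \emph{generic} if $p$ lies in no proper subspace of $U$ spanned by roots and $\mu_\zeta$ is regular for every $\zeta\in W(U)$.
\end{definition}

This excludes finitely many proper linear subspaces of $U\times U^\perp$. We will need the following form of Carter's lemma \cite{Carter}.

\begin{lemma}\label{lem:carter}
Let $\gamma_1,\dots,\gamma_h$ be roots. Then $s_{\gamma_h}\cdots s_{\gamma_1}$ belongs to $W(U)$ if and only if $\gamma_1,\dots,\gamma_h$ is a basis of $U$.
\end{lemma}

\begin{proof}
Set $\zeta=s_{\gamma_h}\cdots s_{\gamma_1}$. For $\mu\in V$, let $\mu_0=\mu$ and $\mu_i=s_{\gamma_i}\mu_{i-1}$. Then
\begin{equation}\label{eq:telescope}
\mu-\zeta\mu=\sum_{i=1}^h(\mu_{i-1},\gamma_i)\,\gamma_i.
\end{equation}
So $(1-\zeta)V$ is contained in the span of the $\gamma_i$, which proves the ``only if'' direction.

Conversely, assume that the $\gamma_i$ form a basis of $U$. If $\zeta\mu=\mu$, then all coefficients in \eqref{eq:telescope} vanish. Hence $\mu_i=\mu$ for all $i$, and $\mu\in U^\perp$. It follows that $1-\zeta$ has rank $h$, so its image is $U$.
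\end{proof}

\begin{remark}
Equations \eqref{eq:paths} and \eqref{eq:telescope} show that $c^w_{u,v}=0$ when $\ell(w)$ is less than the rank of $1-v^{-1}u$.

Every pair $(u,v)$ lies in a packet. Indeed, let $\zeta=v^{-1}u$. The space $U=(1-\zeta)V$ is spanned by roots \cite{Carter}. Choose a generic vector $\mu$ with $[\mu]=u$, set $p=\mu-\zeta\mu$, and let $q$ be the projection of $\mu$ to $U^\perp$. Then $(u_\zeta,v_\zeta)=(u,v)$.
\end{remark}

\subsection{Summing over a packet}
Fix a generic pair $(p,q)$. Let $\mathcal B(p)$ be the set of bases $I\subseteq\Phi^+$ of $U$ in which all coordinates of $p$ are positive. The next lemma is the usual interpretation of \eqref{eq:R2} as the subdivision of a cone, cf.\ \cite{BV,Meszaros}.

\begin{lemma}\label{lem:psi}
There is a linear functional $\psi_p$ on the degree $h$ part of $\A_\Phi$ that takes the value $1$ on $x_I$ for $I\in\mathcal B(p)$, and the value $0$ on all other monomials in the $x_\alpha$, $\alpha\in\Phi^+$.
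\end{lemma}

\begin{proof}
The prescription vanishes on multiples of the relations \eqref{eq:R1}. Multiply a relation \eqref{eq:R2} by a monomial $x_{\delta_1}\cdots x_{\delta_{h-2}}$. The three resulting lists of roots span the same subspace. If this subspace is not $U$, all three values are zero.

Otherwise, write $p=s\alpha+t\beta+\sum_i c_i\delta_i$. Since
\[
s\alpha+t\beta=(s-t)\alpha+t(\alpha+\beta)=(t-s)\beta+s(\alpha+\beta),
\]
genericity gives $s\neq t$, and the coordinates $c_i$ are the same in the three bases. Now $s$ and $t$ are both positive if and only if one of the mutually exclusive conditions $s>t>0$ and $t>s>0$ holds. So the relation is respected.
\end{proof}

\begin{proposition}\label{prop:packet}
For every $f\in H^{2h}(X,\Q)$, we have
\[
\sum_{\zeta\in W(U)}\int_Xf\cap\csm(R^\circ_{u_\zeta,v_\zeta})=\psi_p(\Psi(f)).
\]
\end{proposition}

\begin{proof}
By linearity, we may assume that $f=c_1(L_{\lambda_1})\cdots c_1(L_{\lambda_h})$. The right-hand side is then $\psi_p(\theta_{\lambda_1}\cdots\theta_{\lambda_h})$. This is the sum of $\prod_i(\lambda_i,\gamma_i)$ over all orderings $(\gamma_1,\dots,\gamma_h)$ of all members of $\mathcal B(p)$. By \eqref{eq:paths}, it suffices to show that these orderings are exactly the paths of length $h$ from $u_\zeta$ to $v_\zeta$ for $\zeta\in W(U)$, each occurring for a single $\zeta$.

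Let $\mu$ be regular and $\gamma\in\Phi^+$. Then $[s_\gamma\mu]=[\mu]s_\gamma$. This element is longer than $[\mu]$ if and only if the root $[\mu]\gamma$ is positive, that is, if and only if $(\mu,\gamma)>0$. Note also that $v_\zeta=u_\zeta\zeta^{-1}$.

Consequently, a sequence $(\gamma_1,\dots,\gamma_h)$ of positive roots is a path from $u_\zeta$ to $v_\zeta$ if and only if
\begin{enumerate}
\item $\zeta=s_{\gamma_h}\cdots s_{\gamma_1}$, and
\item $(\mu_{i-1},\gamma_i)>0$ for all $i$, where $\mu_0=\mu_\zeta$ and $\mu_i=s_{\gamma_i}\mu_{i-1}$.
\end{enumerate}
Condition (1) determines $\zeta$. By Lemma~\ref{lem:carter}, this $\zeta$ belongs to $W(U)$ exactly when the $\gamma_i$ form a basis of $U$. In that case \eqref{eq:telescope} shows that the numbers $(\mu_{i-1},\gamma_i)$ are the coordinates of $p$ in this basis. So condition (2) says that $\{\gamma_1,\dots,\gamma_h\}\in\mathcal B(p)$.
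\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kumar-intro}]
We have $c^w_{u,v}=\int_X[X^w]\cap\csm(R^\circ_{u,v})$. By Proposition~\ref{prop:packet} and Theorem~\ref{thm:roots-intro}(1),
\[
\sum_{\zeta\in W(U)}c^w_{u_\zeta,v_\zeta}=\psi_p\bigl(\Psi([X^w])\bigr)=\sum_{I\in\mathcal B(p)}m_{X^w}(I)\geq0.\qedhere
\]
\end{proof}

Using Theorem~\ref{thm:schur-intro} in place of Theorem~\ref{thm:roots-intro}, we get a formula whose terms are nonnegative integers.

\begin{corollary}\label{cor:schur-packet}
Let $G=\SL_n$, and let $w$ be the Grassmannian permutation with descent $k$ and shape $\nu$, where $|\nu|=h$. Then
\[
\sum_{\zeta\in W(U)}c^w_{u_\zeta,v_\zeta}=\sum_Fa_\nu(F),
\]
where $F$ runs over the $k$-bipartite forests in $\mathcal B(p)$.
\end{corollary}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:n3}
Let $n=3$ and $w=231$. In $\Eab_3$ we compute
\[
\Sch_w(\theta)=\theta_1\theta_2=x_{12}x_{23}+x_{13}x_{23}-x_{12}x_{13}=2x_{13}x_{23}.
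\]
To compare with Theorem~\ref{thm:roots-intro}, note that $X^w$ is a curve, over which $\phi_{12}$ has integral $1$, while $\phi_{13}$ and $\phi_{23}$ have integral $0$. Moreover, $\int_X\phi_{\Phi^+}=\frac12$. So the only nonzero coefficient is $m_{X^w}(\{13,23\})=2$.
\end{example}

\begin{example}\label{ex:nonzero}
Let $w\in S_m$ and $n\geq m+\ell(w)$. We show that $\Sch_w(\theta)\neq0$ in $\Eab_n$. Choose a term $c\,z_1^{d_1}\cdots z_m^{d_m}$ of $\Sch_w(z)$ with $c\neq0$. Let $F$ be a disjoint union of stars with centers $1,\dots,m$, where the $i$-th star has $d_i$ leaves, all larger than $m$.

Set $x_{ab}=0$ whenever $a$ and $b$ lie in different components of $F$. This respects the relations \eqref{eq:FK}, so it defines an endomorphism of $\Eab_n$. For $i\leq m$, it sends $\theta_i$ to a sum of $d_i$ elements of square zero. Hence it sends $\Sch_w(\theta)$ to $c\,d_1!\cdots d_m!\,x_F$. This element is nonzero by Lemma~\ref{lem:psi}, applied to a generic $p$ in the cone spanned by the roots of $F$.
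\end{example}

\begin{example}
Let $\nu=(m,m)$ and $k\geq2$. Let $F$ be a $k$-bipartite forest with $2m$ edges in which the vertices $1$ and $2$ both have degree $m$ and share exactly one neighbor. Since $a_\nu(F)$ depends only on the groups $R_F$ and $C_F$, we may compute it with $k=2$. Then $s_\nu(\Theta)=(\det\Theta)^m$, and \eqref{eq:schur-forms} gives
\[
\det\Theta\equiv\sum_{j,j'>2}(1+\delta_{j,j'})\,\phi_{1j}\wedge\phi_{2j'}\pmod\J.
\]
Extracting the coefficient of $\phi_F$ from the $m$-th power, we find
\[
a_{(m,m)}(F)=m!\,\bigl(m!+(m-1)!\bigr).
\]
For Lee's shape $(4,4)$, this coefficient is $720$.
\end{example}

\begin{example}
Let $G=\SL_n$ and $U=V$, so that $p=(p_1,\dots,p_n)$ has sum zero. A cyclic order on $[n]$ determines a closed walk on the real line whose steps are the $p_i$, taken in that order. The corresponding member $(u,v)$ of the packet records where each step starts and ends: $u(i)$ and $v(i)$ are the ranks of the two endpoints of step $i$ among the $n$ points visited.

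For $n=4$ and $p=(4,6,-3,-7)$ we obtain the following six cells.
\[
\begin{array}{c|cccccc}
\text{cyclic order}&1234&1243&1324&1342&1423&1432\\\hline
u&1243&1324&1234&2143&2134&3124\\
v&2431&3412&3421&4231&4321&4312\\
\dim R^\circ_{u,v}&3&3&5&3&5&3
\end{array}
\]
Two of them have dimension $5$, so their coefficients with $\ell(w)=3$ are lower order terms of the Chern--Schwartz--MacPherson class.

Take $w=2413$, which has descent $2$ and shape $(2,1)$. The set $\mathcal B(p)$ contains two $2$-bipartite trees, with edge sets $\{13,14,24\}$ and $\{14,23,24\}$. For each of them, $R_F$ and $C_F$ are generated by distinct transpositions $\sigma,\tau\in S_3$. Writing $\chi=\chi^{(2,1)}$, we get
\[
a_{(2,1)}(F)=\chi(1)+\chi(\sigma)-\chi(\tau)-\chi(\sigma\tau)=3.
\]
By Corollary~\ref{cor:schur-packet}, the six coefficients $c^{2413}_{u,v}$ add up to $6$.
\end{example}

\end{document}
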